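\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.05in,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks,unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Matchings with Prescribed Differences in Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
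Let $d_1,\dots,d_m$ be nonzero elements of a finite abelian group $G$, with
$2m<|G|$. We characterize the lists for which $G$ contains disjoint pairs
$\{x_i,x_i+d_i\}$, provided that the $d_i$ of odd order generate a cyclic
subgroup. This extends the recently proved Balister--Gy\H{o}ri--Schelp
conjecture, in its equivalent form with two uncovered elements, from $\F^n$ to
all abelian $2$-groups, and it proves conjectures of Bacher and of Pasotti and
Pellegrini. For every finite abelian group we also determine the largest $m$
for which such pairs exist for all lists. This settles, with one correction,
a conjecture of Hollmann, Khathuria, Riet and Skachek.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite abelian group of order $N$, written additively, and let
$d=(d_1,\dots,d_m)$ be a list of nonzero elements of $G$, possibly with
repetitions. A \emph{realization} of $d$ consists of pairwise disjoint sets
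$E_i=\{x_i,x_i+d_i\}\subseteq G$, one for each $i$. Its \emph{holes} are the
$N-2m$ elements that lie in no $E_i$. We ask which lists can be realized.
For $G=\F^n$ the answer was conjectured by Balister, Gy\H{o}ri and
Schelp~\cite{BGS} and, after partial results such as~\cite{HKRS,Kovacs,YY},
proved by Zabokritskiy.

\begin{theorem}[{\cite[Theorem~1.1]{Zab}}]\label{thm:bgs}
For $n\ge2$, a list of $2^{n-1}$ nonzero vectors of $\F^n$ has a realization
exactly when its sum is zero.
\end{theorem}

Equivalently, a list of $2^{n-1}-1$ nonzero vectors has a realization exactly
when its sum is \emph{not} zero. Indeed, the vectors of $\F^n$ add up to zero,
so the two holes differ by the sum of the list and supply the last pair. We
extend this form of the theorem to other groups.

Two obstructions arise. For a subgroup $H$ of odd order let $m_H$ be the
number of indices $i$ with $d_i\in H$. The corresponding pairs miss at least
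one element of each coset of $H$, so a realizable list satisfies
\begin{equation}\label{eq:coset}
  m_H\le\tfrac12\bigl(N-[G:H]\bigr)
  \qquad\text{for every subgroup $H$ of odd order.}
\end{equation}
We call $H$ \emph{saturated} if it has odd order and equality holds; the
trivial subgroup is always saturated. The second obstruction generalizes the
sum condition above. We call $d$ \emph{exceptional} if $G$ has more than one
involution, $2m=N-2$, and some saturated subgroup contains all the elements
$2d_1,\dots,2d_m$ and $d_1+\dots+d_m$.

\begin{theorem}\label{thm:main}
Let $d=(d_1,\dots,d_m)$ be a list of nonzero elements of a finite abelian
group $G$ of order $N>2m$. Assume that the entries of odd order generate a
cyclic subgroup, possibly the trivial one. Then $d$ has a realization if and
only if it satisfies~\eqref{eq:coset} and is not exceptional.
\end{theorem}

The assumption holds for every list if the odd part of $G$ is cyclic, and in
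every group if all entries have even order. We record two special cases.

\begin{corollary}\label{cor:special}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item In a noncyclic abelian $2$-group of order $N$, a list of $N/2-1$ nonzero
elements has a realization unless all its entries are involutions and their
sum is zero. In a cyclic $2$-group every such list has a realization.
\item For odd $N$, a list of $(N-1)/2$ nonzero residues modulo $N$ has a
realization if and only if, for every divisor $k$ of $N$, at most $(N-k)/2$
entries are multiples of $k$.
\end{enumerate}
\end{corollary}

Part~(i) contains Theorem~\ref{thm:bgs}. Part~(ii) is the conjecture of
Pasotti and Pellegrini~\cite{PP}, and for lists of units it is Bacher's
conjecture on the seating couples problem (see~\cite{PM,MPP}). It was known
for prime $N$~\cite{PM,KP} and for some lists, among them those with two
distinct entries~\cite{PP}. For perfect matchings of cyclic groups of even
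order see~\cite{KS,MPP}.

Our second theorem makes no assumption on the group or on the entries. Let
$\tau(G)$ be the largest $m$ such that every list of $m$ nonzero elements of
$G$ has a realization. Clearly $\tau(G)=1$ for $2\le N\le4$.

\begin{theorem}\label{thm:uniform}
Let $G$ be an abelian group of order $N\ge5$. Then
\[
  \tau(G)=
  \begin{cases}
    \frac{p-1}{2p}\,N & \text{if $N$ has an odd prime divisor and $p$ is the smallest one,}\\[2pt]
    N/2-1 & \text{if $G$ is a cyclic $2$-group,}\\[2pt]
    N/2-2 & \text{if $G$ is a noncyclic $2$-group.}
  \end{cases}
\]
\end{theorem}

Hollmann, Khathuria, Riet and Skachek~\cite[Section~5]{HKRS}, who call a
realization a \emph{special service}, conjectured these values, except that
they predicted $N/2-1$ for noncyclic $2$-groups of exponent at least four.
They proved their conjecture for groups of prime order, and
Theorem~\ref{thm:bgs} gives it for $\F^n$. Theorem~\ref{thm:uniform} decides
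it for all finite abelian groups.

The main new tool is the following fact. If a list has a realization with at
least three holes, then the elements that never occur as the difference of two
distinct holes form a subgroup. Its proof uses the alternating paths of
M.~Hall~\cite{Hall}; see also~\cite{HKRS,YY}. It was observed
in~\cite[Section~4]{HKRS} that such a path extends a realization in $\F^n$
unless it ends at one particular hole. We compare two attempted extensions
that use the same path and would need it to end at different holes. The
subgroup property lets us replace each $d_i$ by a nonzero multiple. This turns
the problem into one on a product of complete graphs and a binary space, which
we solve by an induction that has Theorem~\ref{thm:bgs} as its base.

Section~\ref{sec:reduction} derives both theorems from two propositions. The
first, the subgroup property, is proved in Section~\ref{sec:reflection}, and
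the second in Sections~\ref{sec:base} and~\ref{sec:step}.
Section~\ref{sec:conclusion} describes what remains open.

\section{The obstructions and the reduction to boxes}\label{sec:reduction}

We write $[s]\coloneqq\{1,\dots,s\}$, and $\gen{r}$ denotes the subgroup
generated by $r$. The indices $i\in[m]$ are the \emph{labels}, and the order of
a label is the order of $d_i$. We often use that the elements of a vector space
over $\F$ with at least four elements add up to zero. Consequently, whenever a
coset of such a space is partitioned into pairs, the differences of the pairs
add up to zero.

\subsection{Necessity of the two conditions}

\begin{lemma}\label{lem:necessary}
In any finite abelian group, a list that has a realization
satisfies~\eqref{eq:coset} and is not exceptional.
\end{lemma}

\begin{proof}
Let $H$ have odd order. A pair with $d_i\in H$ lies in one coset of $H$, and a
coset holds at most $(|H|-1)/2$ pairs. This gives~\eqref{eq:coset}.

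Suppose that $d$ is exceptional, with saturated subgroup $H$. The pairs with
$d_i\in H$ leave exactly one element in every coset of $H$. Hence the other
pairs project to disjoint pairs in $G/H$, which cover all but two elements
$u\ne v$. Their differences lie in $W\coloneqq\{x\in G/H:2x=0\}$. Since $|H|$
is odd and $G$ has more than one involution, $|W|\ge4$. Every coset of $W$ has
even size, so $u$ and $v$ lie in the same coset. Together with $\{u,v\}$, the
projected pairs thus partition each coset of $W$, and their differences add
up to zero. The image of $d_1+\dots+d_m$ in $G/H$ is therefore $u-v\ne0$, a
contradiction.
\end{proof}

\begin{example}\label{ex:running}
In $\Z_4\times\Z_2$ the list $\bigl((2,0),(0,1),(2,1)\bigr)$ of the three
involutions is exceptional, with $H=0$. It is the smallest counterexample to
the value predicted in~\cite{HKRS}. If $(2,0)$ is replaced by $(1,0)$, the list
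has the realization
\[
  \{(0,0),(1,0)\},\qquad\{(2,0),(2,1)\},\qquad\{(1,1),(3,0)\}.
\]
\end{example}

\subsection{Boxes and requests}\label{subsec:boxes}

A \emph{box} is a product
\[
  X=T\times\Omega\times Q_1\times\dots\times Q_s\qquad(s\ge0),
\]
where $T$ is a nonempty finite set, $\Omega$ is a finite vector space over
$\F$, and each \emph{odd coordinate} $Q_j=\{0,\dots,q_j-1\}$ has odd size
$q_j\ge3$. If $\Omega=0$, we require $|T|$ to be odd. There are three kinds of
\emph{requests}.
\begin{itemize}[leftmargin=*]
\item A \emph{vector} $v\in\Omega\setminus\{0\}$ is served by two points whose
$\Omega$-coordinates differ by $v$ and whose other coordinates agree.
\item A \emph{direction} $j\in[s]$ is served by two points that differ in the
coordinate $Q_j$ and in no other.
\item A \emph{blank}, allowed only if $\Omega=0$, is served by any two distinct
points.
\end{itemize}
A realization of a list of requests consists of disjoint pairs, one serving
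each entry. Translations of $\Omega$ and permutations of $T$ and of the $Q_j$
carry realizations to realizations, and together they act transitively on $X$.

We write a list of requests as $L=(I,z)$, where $I$ is the sublist of vectors
or blanks and $z_j$ is the number of copies of direction $j$. If $\Omega\ne0$,
then $\Sigma I$ denotes the sum of the entries of $I$. For $S\subseteq[s]$ put
\[
  z(S)\coloneqq\sum_{j\in S}z_j,\qquad
  q(S)\coloneqq\prod_{j\in S}q_j,\qquad
  f(S)\coloneqq\frac12\Bigl(|X|-\frac{|X|}{q(S)}\Bigr).
\]
The function $f$ takes integer values and increases strictly with $S$.

\begin{definition}\label{def:admissible}
A list $L=(I,z)$ is \emph{full} if it has $\lceil|X|/2\rceil-1$ entries. Its
\emph{support} is $S_0\coloneqq\{j:z_j>0\}$. It is \emph{blocked} if it is
full, $|\Omega|\ge4$, $\Sigma I=0$ and $z(S_0)=f(S_0)$. It is
\emph{admissible} if it has fewer than $|X|/2$ entries, is not blocked, and
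satisfies
\begin{equation}\label{eq:upper}
  z(S)\le f(S)\qquad\text{for all }S\subseteq[s].
\end{equation}
\end{definition}

\subsection{Reduction to two propositions}\label{subsec:reduction}

Let $c$ be a list of nonzero elements of $G$ that has a realization. An element
$r\in G$ is \emph{forbidden} for $c$ if no realization of $c$ has two distinct
holes with difference $r$. Let $F(c)$ be the set of forbidden elements. Then
$0\in F(c)$, and a nonzero $r$ lies in $F(c)$ exactly when the extended list
$(c,r)$ has no realization.

\begin{proposition}[Forbidden differences]\label{prop:subgroup}
If $c$ has a realization with at least three holes, then $F(c)$ is a subgroup
of $G$.
\end{proposition}

\begin{proposition}[Boxes]\label{prop:box}
Every admissible list of requests in a box has a realization.
\end{proposition}

We use the first proposition mainly in the following form.

\begin{corollary}[Passing to multiples]\label{cor:multiples}
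Let $2m<N$, and let $d_i'$ be a nonzero element of $\gen{d_i}$ for every
$i\in[m]$. If $(d_1',\dots,d_m')$ has a realization, then so does
$(d_1,\dots,d_m)$.
\end{corollary}

\begin{proof}
Replace the entries one at a time. Suppose that $(c,d_i')$ has a realization,
where $c$ lists the other $m-1$ current entries. A realization of $c$ has
$N-2m+2\ge3$ holes, so $F(c)$ is a subgroup. It does not contain $d_i'$, hence
it does not contain $d_i$, and $(c,d_i)$ has a realization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Propositions~\ref{prop:subgroup} and~\ref{prop:box}]
Necessity is Lemma~\ref{lem:necessary}. Let $d$ satisfy~\eqref{eq:coset} and
not be exceptional.

\emph{The box.} Put $\Omega\coloneqq\{x\in G:2x=0\}$, and let $C$ be the cyclic
group generated by the entries of odd order. Write $C=\prod_p\Z_{p^{a_p}}$ and
expand each component in base $p$. The digits identify the set $C$ with a
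product $Q_1\times\dots\times Q_s$, where $s=\sum_pa_p$. For a subgroup
$D\le C$ of order $\prod_pp^{k_p}$, let $S(D)\subseteq[s]$ consist of the $k_p$
most significant digits of each component. Two elements of $C$ are congruent
modulo $D$ exactly when they agree outside $S(D)$. Moreover,
\[
  q(S(D))=|D|\qquad\text{and}\qquad S(D+D')=S(D)\cup S(D').
\]
Let $T$ be a set of size $[G:\Omega+C]$. Any system $(g_t)_{t\in T}$ of
representatives of the cosets of $\Omega+C$ identifies the box
$X\coloneqq T\times\Omega\times C$ with $G$, through
$(t,\omega,c)\mapsto g_t+\omega+c$.

To a label $i$ of even order we assign as its request the involution $v_i$ in
$\gen{d_i}$. To a label $i$ of odd order we assign a direction in
$S_i\coloneqq S(\gen{d_i})$. In both cases, and for any choice of the $g_t$, a
pair serving the request has a nonzero difference in $\gen{d_i}$. By
Corollary~\ref{cor:multiples} it suffices to realize the list $L=(I,z)$ of
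these requests.

\emph{The choice of the directions.} For each nonempty $R\subseteq[s]$ create
$\frac{N}{2|C|}\prod_{j\in R}(q_j-1)$ tokens of type $R$. The number of tokens
whose type meets a set $S$ is
\[
  \frac{N}{2|C|}\bigl(q([s])-q([s]\setminus S)\bigr)=f(S).
\]
If $J$ is a set of labels of odd order and their entries generate $D$,
then~\eqref{eq:coset} gives
$|J|\le m_D\le f(S(D))=f(\bigcup_{i\in J}S_i)$. By the marriage
theorem~\cite{PHall}, the labels $i$ of odd order can be given distinct tokens
whose types meet the respective sets $S_i$. Assign to $i$ a direction in this
intersection. Then $L$ satisfies~\eqref{eq:upper}.

If $L$ is not blocked, Proposition~\ref{prop:box} completes the proof. So
assume that $|\Omega|\ge4$, $2m=N-2$, $\Sigma I=0$ and $z(S_0)=f(S_0)$. We
change one request.

\emph{Case 1: some $S_i$ contains a direction $j\notin S_0$.} Change the
request of $i$ from its present direction $k$ to $j$. For $j\in S$ the new
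value of $z(S)$ is at most $f(S\setminus\{j\})+1\le f(S)$, and for $j\notin S$
the value does not increase. So~\eqref{eq:upper} still holds. Before the change,
\[
  z_k\ge f(S_0)-f(S_0\setminus\{k\})=\frac{N(q_k-1)}{2q(S_0)}\ge4 .
\]
The new support is therefore $S_0\cup\{j\}$, while the total number of
directions is still $f(S_0)<f(S_0\cup\{j\})$. The new list is admissible, and
Proposition~\ref{prop:box} applies.

\emph{Case 2: every $S_i$ is contained in $S_0$.} Then $S_0=[s]$, and $C$ is
saturated. Suppose that $2d_i\in C$ for all $i$. Then for each label of even
order, $v_i$ is an odd multiple of $d_i$, so $v_i\equiv d_i\pmod C$. Since
$\Sigma I=0$, we get $d_1+\dots+d_m\in C$, and $d$ is exceptional, contrary to
our assumption. Hence some label, say $1$, has $2d_1\notin C$. It has even
order, and $d_1\notin\Omega+C$; in particular $|T|\ge2$.

We regard $X$ as a box in a different way and give the label $1$ a new request.
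If $|T|$ is even, write $T=T'\times\F$, replace $\Omega$ by $\Omega\times\F$,
and request the vector $(0,1)$. The sum of the vectors is now nonzero, so the
list is admissible. If $|T|$ is odd, make $T$ an additional odd coordinate
$Q_{s+1}$ and request the direction $s+1$. Then~\eqref{eq:upper} holds as in
Case~1, and the list is not blocked, because
$f([s+1])-f([s])=|\Omega|(|T|-1)/2>1$.

In either case Proposition~\ref{prop:box} gives a realization in which all
labels other than $1$ are served as before, and the label $1$ has a pair
$\{(t,\omega,c),(t',\omega,c)\}$ with $t\ne t'$. As $d_1\notin\Omega+C$, we
can choose the representatives with $g_t=0$ and $g_{t'}=d_1$. This pair then
has difference $d_1$, and Corollary~\ref{cor:multiples} gives a realization of
$d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}, assuming
Propositions~\ref{prop:subgroup} and~\ref{prop:box}]
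For $2$-groups the lower bounds follow from Theorem~\ref{thm:main}. If $G$ is a
cyclic $2$-group with involution $u$, then $N/2-1$ copies of $u$ leave two holes
with difference $u$, so no other element can be appended. If $G$ is a noncyclic
$2$-group, take distinct involutions $u$ and $v$. The list formed by $u$, $v$,
$u+v$ and $N/2-4$ further copies of $u$ is exceptional and has length $N/2-1$.

Now let $p$ be the smallest odd prime divisor of $N$, and put
$m\coloneqq\frac{p-1}{2p}N$. A list of $m+1$ copies of an element of order $p$
violates~\eqref{eq:coset}. Conversely, let $d$ have length $m$, so that
$N-2m=N/p$. The sublist of the entries of even order
satisfies~\eqref{eq:coset} trivially. It is not exceptional, because
$N/p\ge4$ if $G$ has more than one involution. By Theorem~\ref{thm:main} it has
a realization.

Append the entries of odd order one at a time. Let $c$ be the list realized so
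far and $r$ the next entry. A realization of $c$ has at least $N/p+2\ge3$
holes. If $r\in F(c)$, then the subgroup $F(c)$ has at least $p$ elements and
at most $N/p$ cosets. Two holes then lie in the same coset, which contradicts
the definition of $F(c)$. Hence $(c,r)$ has a realization.
\end{proof}

\section{Forbidden differences and reflected paths}\label{sec:reflection}

For $\gamma\in G$ let $\rho_\gamma(x)\coloneqq\gamma-x$. This reflection is its
own inverse. It maps the pair $\{x,x+r\}$ to $\{y,y+r\}$ with $y=\gamma-x-r$,
so it preserves the difference of every pair.

Given a realization of a list $c$, let $\Gamma_\gamma$ be the graph on $G$
whose edges are the pairs of the realization and the pairs
$\{x,\rho_\gamma(x)\}$ with $x\ne\rho_\gamma(x)$. Every vertex has degree at
most two, and every hole has degree at most one. Hence each component is a path
or a cycle, and
\begin{equation}\label{eq:two}
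  \text{no component of $\Gamma_\gamma$ contains three holes.}
\end{equation}

\begin{lemma}[Reflecting a component]\label{lem:reflect}
Let $a\ne b$ be holes of a realization of $c$, let $r\in F(c)$, and put
$\gamma\coloneqq a+b+r$. Then $a$ and $b$ lie in the same component of
$\Gamma_\gamma$.
\end{lemma}

\begin{proof}
Let $K$ be the vertex set of the component of $a$, and suppose that
$b\notin K$. The reflection $\rho_\gamma$ permutes $K$, and every pair of the
realization is contained in $K$ or disjoint from it. Replace each pair
contained in $K$ by its image under $\rho_\gamma$, keeping its label, and leave
the other pairs in place. The pairs remain disjoint and keep their differences,
so we obtain another realization of $c$. Its holes include
$\rho_\gamma(a)=b+r\in K$ and $b\notin K$. These are distinct and differ by
$r$, contrary to $r\in F(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subgroup}]
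Since $0\in F(c)$, it suffices to show that $r-r'\in F(c)$ whenever
$r,r'\in F(c)$. Otherwise some realization of $c$ has distinct holes $b$ and
$b'$ with $b'-b=r-r'$. All realizations of $c$ have the same number of holes,
so this one has a third hole $a$. Put
\[
  \gamma\coloneqq a+b+r=a+b'+r'.
\]
By Lemma~\ref{lem:reflect}, applied once with $b,r$ and once with $b',r'$, the
component of $a$ in $\Gamma_\gamma$ contains both $b$ and $b'$. This
contradicts~\eqref{eq:two}.
\end{proof}

\begin{example}
In $\Z_7$ the pairs $\{1,2\}$ and $\{4,5\}$ leave the holes $a=0$, $b=6$ and
$b'=3$. We want to append the difference $2$. With $r=2$ and $r'=-2$ we have
$b'-b=r-r'$ and $\gamma=1$. The component of $a$ in $\Gamma_1$ is the path
$0,1,2,6$. It contains $b$ and therefore misses $b'$. Reflecting it replaces
$\{1,2\}$ by $\{0,6\}$, and the holes $1$ and $3$ now have difference $2$.
\end{example}

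\begin{remark}\label{rem:odd}
For odd $N$ the proof of Theorem~\ref{thm:uniform} needs only
Proposition~\ref{prop:subgroup}. So does Bacher's conjecture: a proper subgroup
of $\Z_N$ contains no unit, so units can be appended for as long as three holes
remain.
\end{remark}

\section{Boxes without odd coordinates}\label{sec:base}

It remains to prove Proposition~\ref{prop:box}, which we do by induction on
$s$. We may assume that the list is full. Indeed, a shorter admissible list can
be padded with blanks if $\Omega=0$ and with vectors otherwise. If
$|\Omega|\ge4$, we choose the last added vector so that the sum of all vectors
is nonzero. The padded list is admissible.

This section treats $s=0$, where Theorem~\ref{thm:bgs} enters. We need a simple
way to select sublists.

\begin{lemma}\label{lem:odd}
Let $I$ be a list in a vector space over $\F$, let $U$ be a subspace that does
not contain all its entries, and let $k$ be odd with $1\le k<|I|$. Then some
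$k$ entries of $I$ have a sum outside $U$.
\end{lemma}

\begin{proof}
Suppose that all sums of $k$ entries lie in $U$. Comparing two such sums that
differ in one term shows that all entries are congruent modulo $U$. As $k$ is
odd, each entry is then congruent to a sum of $k$ entries and lies in $U$, a
contradiction.
\end{proof}

\begin{lemma}[Several copies of a binary space]\label{lem:copies}
Let $|\Omega|=2M\ge4$. Every list of $|T|M$ nonzero vectors of $\Omega$ with
sum zero has a realization in $T\times\Omega$.
\end{lemma}

\begin{proof}
For $|T|=1$ this is Theorem~\ref{thm:bgs}. Let $|T|\ge2$. By
Lemma~\ref{lem:odd} some $2M-1$ entries have a nonzero sum $\sigma$. Apply
Theorem~\ref{thm:bgs} in $\Omega\times\F$ to these entries together with
$\sigma$. Every pair lies in one of the two cosets of $\Omega$. The coset that
does not contain the pair of $\sigma$ is partitioned by the pairs of $M$
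entries of the original list, and these entries add up to zero. Use them in one
copy of $\Omega$, and realize the remaining entries in the other copies by
induction on $|T|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box} for $s=0$]
If $|\Omega|\le2$, the entries are all blanks or all equal to the only nonzero
vector, and a realization clearly exists. Let $|\Omega|\ge4$. The list is full,
has empty support and is not blocked, so $\Sigma I\ne0$. Append $\Sigma I$ to
it and apply Lemma~\ref{lem:copies}.
\end{proof}

\section{Removing an odd coordinate}\label{sec:step}

Let $s\ge1$, assume Proposition~\ref{prop:box} for all boxes with $s-1$ odd
coordinates, and let $L=(I,z)$ be a full admissible list in $X$. If some
$z_j=0$, we absorb $Q_j$ into $T$. The list remains admissible, and the
induction hypothesis applies. We may therefore assume, after renumbering, that
\begin{equation}\label{eq:order}
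  1\le z_j\le z_s\qquad\text{for all }j\in[s].
\end{equation}

We slice $X$ along $Q_s$, keep one layer apart and group the others in pairs.
Similar arrangements of layers are used in~\cite{PP} for two edge lengths and
in~\cite{EZ} for batch codes. Here the paired layers form a new box, whose
binary space has one more dimension.

\subsection{One layer and the paired layers}

Write $X=X'\times Q_s$, where $X'$ is the box without its last coordinate.
Identify $Q_s\setminus\{0\}$ with $T^*\times\F$, where $|T^*|=(q_s-1)/2$. Then
$X'\times(Q_s\setminus\{0\})$ becomes the box
\[
  X''\coloneqq(T\times T^*)\times(\Omega\times\F)\times Q_1\times\dots\times Q_{s-1}.
\]
Put $e\coloneqq(0,1)\in\Omega\times\F$. A pair that serves the vector $e$ in
$X''$ serves the direction $s$ in $X$. A pair that serves a vector of $\Omega$
or a direction $j<s$ in $X''$ serves the same request in $X$.

Let $L'$ be a sublist of $L$ that contains no copy of the direction $s$ and is
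full for $X'$. Delete from $L$ the entries of $L'$ and one copy of the
direction $s$. In what remains, replace all blanks and all copies of the
direction $s$ by $e$. We obtain a list $L''$ in $X''$. Since
$|X''|=|X|-|X'|$ is even, $L''$ has
\[
  \lceil|X|/2\rceil-\lceil|X'|/2\rceil-1=|X''|/2-1
\]
entries, so it is full. We call the entries of $I$ that do not belong to $L'$
the \emph{surplus} of $L'$. The surplus is \emph{bad} if $\Omega\ne0$ and it
consists of an odd number of vectors with sum zero.

\begin{lemma}[The paired layers]\label{lem:outer}
If the surplus of $L'$ is not bad, then $L''$ is admissible in $X''$.
\end{lemma}

\begin{proof}
Let $z''$ and $f''$ refer to $L''$ and $X''$. We first show that
\begin{equation}\label{eq:strict}
  z''(S)<f''(S)\qquad\text{for all nonempty }S\subseteq[s-1].
\end{equation}
Put $\lambda\coloneqq|X''|/(2q(S))$. Then $f''(S)=(q(S)-1)\lambda$, and $L''$
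has $q(S)\lambda-1$ entries. If~\eqref{eq:strict} fails for $S$, at most
$\lambda-1$ entries are not directions in $S$. These include $z_s-1$ copies of
$e$, so $z_s\le\lambda$. By~\eqref{eq:order},
\[
  z''(S)\le|S|\lambda<(3^{|S|}-1)\lambda\le f''(S),
\]
a contradiction. This proves~\eqref{eq:strict}, and with it~\eqref{eq:upper}
for $L''$.

Suppose that $L''$ is blocked. By~\eqref{eq:strict} its support is empty. Also
$|\Omega\times\F|\ge4$, so $\Omega\ne0$ and $4$ divides $|X''|$. Thus $L''$
consists of the surplus and copies of $e$, has odd length $|X''|/2-1$, and has
sum zero. The last coordinate of this sum shows that the number of copies of
$e$ is even. Hence the surplus is bad.
\end{proof}

\subsection{The choice of the list for the single layer}

For a full list it is convenient to turn the upper bounds~\eqref{eq:upper} into
lower bounds. Put
\[
  g(S)\coloneqq\bigl\lceil\tfrac12|T|\,|\Omega|\,q(S)\bigr\rceil-1 .
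\]
A full list in $X$ has $g([s])$ entries, and $g([s])-f([s]\setminus S)=g(S)$.
Hence a full list $(I,z)$ satisfies~\eqref{eq:upper} if and only if
\begin{equation}\label{eq:lower}
  |I|+z(S)\ge g(S)\qquad\text{for all }S\subseteq[s],
\end{equation}
and it is blocked if and only if
\begin{equation}\label{eq:blocked}
  |\Omega|\ge4,\qquad\Sigma I=0,\qquad|I|=g(\{j:z_j=0\}).
\end{equation}
The same statements hold in $X'$, with the same function $g$ on the subsets of
$[s-1]$. The function $g$ increases strictly with $S$. It also satisfies
\begin{equation}\label{eq:super}
  g(S)+g(R)\le g(S\cup R)+g(S\cap R).
\end{equation}
Indeed, $g$ differs from $\frac12|T||\Omega|q$ by a constant, and
\[
  q(S\cup R)+q(S\cap R)-q(S)-q(R)
  =q(S\cap R)\bigl(q(S\setminus R)-1\bigr)\bigl(q(R\setminus S)-1\bigr)\ge0 .
\]

\begin{lemma}[The single layer]\label{lem:inner}
The list $L$ has a sublist $L'$ without the direction $s$ that is full and
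admissible in $X'$ and whose surplus is not bad.
\end{lemma}

\begin{proof}
Put $k\coloneqq g([s-1])$, the length of a full list in $X'$.

\emph{Case 1: $|I|>k$.} We let $L'$ consist of $k$ entries of $I$, so
that~\eqref{eq:upper} is trivial. If $|\Omega|\le2$, any choice works: no list
in $X'$ is blocked, and an odd number of copies of one nonzero vector cannot
add up to zero.

Let $|\Omega|\ge4$, so that $k$ is odd. Put $U\coloneqq0$ if $|I|$ is odd and
$U\coloneqq\{0,\Sigma I\}$ if $|I|$ is even. Not all entries of $I$ lie in $U$.
Otherwise $I$ would consist of an even number of copies of the nonzero vector
$\Sigma I$, and would have sum zero. By Lemma~\ref{lem:odd} we can choose $L'$
with sum outside $U$. This sum is nonzero, so $L'$ is not blocked. If the
surplus has odd length, then $|I|$ is even and the sum of $L'$ differs from
$\Sigma I$. Hence the surplus is not bad.

\emph{Case 2: $|I|\le k$.} Among the integer vectors $y=(y_1,\dots,y_{s-1})$
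with $0\le y_j\le z_j$ and
\begin{equation}\label{eq:y}
  |I|+y(S)\ge g(S)\qquad\text{for all }S\subseteq[s-1],
\end{equation}
choose one with the smallest sum. Such vectors exist by~\eqref{eq:lower}. Call
$S$ \emph{tight} if equality holds in~\eqref{eq:y}. If $S$ and $R$ are tight,
then~\eqref{eq:y} for $S\cap R$ and~\eqref{eq:super} give
\[
  |I|+y(S\cup R)\le g(S)+g(R)-g(S\cap R)\le g(S\cup R),
\]
so $S\cup R$ is tight. By minimality, every $j$ with $y_j>0$ lies in a tight
set. If $y\ne0$, one tight set $S$ therefore contains all these $j$, and
$|I|+y([s-1])=g(S)\le k$. If $y=0$, the same bound holds by the assumption of
this case. Together with~\eqref{eq:y} for $[s-1]$, this shows that $(I,y)$ is
full in $X'$. If it is not blocked, we take it as $L'$; its surplus is empty.

Suppose that $(I,y)$ is blocked, and put $Z\coloneqq\{j\in[s-1]:y_j=0\}$.
By~\eqref{eq:blocked} we have $|\Omega|\ge4$, $\Sigma I=0$ and $|I|=g(Z)\ge1$.
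If $Z$ were empty, $L$ would be blocked as well, by~\eqref{eq:order}
and~\eqref{eq:blocked}. So there is some $j\in Z$. Obtain $L'$ from $(I,y)$ by
replacing one vector $v$ with a copy of the direction $j$, which is available
because $z_j\ge1$. For $j\in S$ the left-hand side of~\eqref{eq:y} is
unchanged. For $j\notin S$ it decreases by one, which is harmless because
\[
  |I|+y(S)=|I|+y(S\cup\{j\})\ge g(S\cup\{j\})>g(S).
\]
The vectors of $L'$ add up to $v\ne0$, so $L'$ is admissible. Its surplus is
the single vector $v$, which is not bad.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
The case $s=0$ was settled in Section~\ref{sec:base}. For $s\ge1$ choose $L'$
by Lemma~\ref{lem:inner}. Then $L''$ is admissible by Lemma~\ref{lem:outer}. By
the induction hypothesis, $L'$ has a realization in $X'$ and $L''$ has one in
$X''$, and each of them leaves a hole. Let $(x,a)$, with $x\in X'$ and
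$a\in Q_s\setminus\{0\}$, be a hole of the second. The symmetries of $X'$ act
transitively, so we may assume that $x$ is a hole of the first. Place the first
realization in the layer $X'\times\{0\}$. The pair $\{(x,0),(x,a)\}$ is
disjoint from all the other pairs and serves the copy of the direction $s$ that
was set aside. Thus $L$ has a realization.
\end{proof}

\begin{example}
Let $X=Q_1\times Q_2$ with $q_1=q_2=3$, and let $z=(2,2)$. The list $L'$ is one
copy of the direction $1$, served by $\{(1,0),(2,0)\}$. The list $L''$ consists
of the direction $1$ and the vector $e$, served by $\{(0,2),(1,2)\}$ and
$\{(2,1),(2,2)\}$. The linking pair is $\{(0,0),(0,1)\}$, and $(1,1)$ is the
remaining hole.
\end{example}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:uniform}.

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:uniform} determines $\tau(G)$ for every finite abelian group.
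Theorem~\ref{thm:main} describes the realizable lists with $2m<N$ in every
group whose odd part is cyclic. We have not been able to remove the assumption
on the entries of odd order. It is used only to make the subgroups
$\gen{d_i}$ of odd order correspond to sets of coordinates of one box. Does
Theorem~\ref{thm:main} hold without it? A natural test case is a list of
$(p^n-1)/2$ nonzero vectors of $\mathbb{F}_p^n$, with $p$ odd, that
satisfies~\eqref{eq:coset}.

Proposition~\ref{prop:subgroup} needs three holes, so it does not apply to the
last pair of a perfect matching. In an abelian $2$-group of order $N\ge4$, a
realizable list of length $N/2$ satisfies $\pm d_1\pm\dots\pm d_{N/2}=0$ for
some choice of signs. To see this, fix an involution $u$ and add the steps
around the cycles formed by the realization and the pairs $\{x,x+u\}$; the
step $u$ occurs an even number $N/2$ of times. By Theorem~\ref{thm:bgs} this
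condition is sufficient in $\F^n$. It is also sufficient in
$G=\Z_4\times\F^k$ with $k\ge1$. If all entries are involutions, use
Lemma~\ref{lem:copies}. Otherwise at least two entries have order four. Omit
one of them, $d_i$, and apply Corollary~\ref{cor:special}(i). Summing the
elements of $G$ shows that the difference of the two holes lies in
$d_i+2G=\{d_i,-d_i\}$. We do not know whether the condition is sufficient in
every abelian $2$-group.

Finally, the proof of Proposition~\ref{prop:subgroup} is constructive. From two
holes with difference $kr$, one reflection produces two holes with difference
$r$ or $(k-1)r$. For groups of odd order this finds the realizations of
Theorem~\ref{thm:uniform} in time polynomial in $N$. For $\F^n$ the question
of an efficient construction, raised in~\cite{Zab}, is not resolved here.

\begin{thebibliography}{99}

\bibitem{BGS}
P.~N. Balister, E.~Gy\H{o}ri and R.~H. Schelp,
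Coloring vertices and edges of a graph by nonempty subsets of a set,
\emph{European J. Combin.} \textbf{32} (2011), 533--537.

\bibitem{EZ}
I.~B. Essayag and A.~L. Zabokritskiy (Yohananov),
The functional batch conjecture and its extension to all finite fields,
arXiv:2611.34382, 2026.

\bibitem{Hall}
M.~Hall, Jr.,
A combinatorial problem on abelian groups,
\emph{Proc. Amer. Math. Soc.} \textbf{3} (1952), 584--587.

\bibitem{PHall}
P.~Hall,
On representatives of subsets,
\emph{J. London Math. Soc.} \textbf{10} (1935), 26--30.

\bibitem{HKRS}
H.~D.~L. Hollmann, K.~Khathuria, A.-E. Riet and V.~Skachek,
On some batch code properties of the simplex code,
\emph{Des. Codes Cryptogr.} \textbf{91} (2023), 1595--1605;
section numbers refer to arXiv:2110.07421.

\bibitem{KP}
R.~N. Karasev and F.~V. Petrov,
Partitions of nonzero elements of a finite field into pairs,
\emph{Israel J. Math.} \textbf{192} (2012), 143--156.

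\bibitem{KS}
D.~Kohen and I.~Sadofschi Costa,
On a generalization of the seating couples problem,
\emph{Discrete Math.} \textbf{339} (2016), 3017--3019.

\bibitem{Kovacs}
B.~Kov\'acs,
Finding a perfect matching of $\mathbb{F}_2^n$ with prescribed differences,
\emph{Ars Math. Contemp.} \textbf{26} (2026), P1.05.

\bibitem{MPP}
M.~Meszka, A.~Pasotti and M.~A. Pellegrini,
The seating couple problem in even case,
arXiv:2308.16553, 2023.

\bibitem{PP}
A.~Pasotti and M.~A. Pellegrini,
A generalization of the problem of Mariusz Meszka,
\emph{Graphs Combin.} \textbf{32} (2016), 333--350.

\bibitem{PM}
E.~Preissmann and M.~Mischler,
Seating couples around the King's table and a new characterization of prime
numbers,
\emph{Amer. Math. Monthly} \textbf{116} (2009), 268--272.

\bibitem{YY}
L.~Yohananov and E.~Yaakobi,
Almost optimal construction of functional batch codes using extended Simplex
codes,
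\emph{IEEE Trans. Inform. Theory} \textbf{68} (2022), 6434--6451.

\bibitem{Zab}
A.~L. Zabokritskiy (Yohananov),
A proof of the Balister--Gy\H{o}ri--Schelp conjecture on perfect matchings with
prescribed differences,
arXiv:2611.32557, 2026.

\end{thebibliography}
\end{document}
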